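# Canonical measures on subvarieties of abelian varieties: a short proof by slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubler proved that the canonical measures of a subvariety of an abelian variety over a non-archimedean field tropicalize to finite combinations of Lebesgue measures on rational simplices. For ample line bundles, their support is the whole tropical variety. We give a short proof without alterations, skeleta or tropical intersection theory. The measure is a combination of averages of atomic measures with integer masses. These masses vary continuously, so they are constant. The support is found by induction on hyperplane sections.

## 1. The theorem

Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean valuation $-\log|\cdot|$ with value group $\Gamma$. Let $A$ be an abelian variety over $K$ of torus rank $n$, and put $b=\dim A-n$. Raynaud's uniformization gives a tropicalization map
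$$\tau:A^{\rm an}\to\Sigma=\mathbb R^n/\Lambda ,$$
denoted $\overline{\rm val}$ in [G10].

An *integral affine function* has the form $u\mapsto\alpha\cdot u+\gamma$ with $\alpha\in\mathbb Z^n$ and $\gamma\in\Gamma$. Hyperplanes and polytopes defined by such functions are *$\Gamma$-rational*. We identify a polytope $\Delta$ that injects into $\Sigma$ with its image. We write $\delta_\Delta$ for its Lebesgue measure in dimension $\dim\Delta$.

**Theorem.** *Let $X\subset A$ be a closed subscheme of pure dimension $d$. There are $\Gamma$-rational polytopes $\Delta_1,\dots,\Delta_N$ in $\Sigma$ with the following properties.*

* **(a)** $d-b\le\dim\Delta_j\le d$ *for all $j$.*
* **(b)** $\tau(X^{\rm an})=\Delta_1\cup\dots\cup\Delta_N$.
* **(c)** *For all canonically metrized line bundles $\bar L_1,\dots,\bar L_d$ on $A$, there are $r_j\in\mathbb R$ with*
$$\tau_*\big(c_1(\bar L_1|_X)\wedge\dots\wedge c_1(\bar L_d|_X)\big)=\sum_{j=1}^N r_j\,\delta_{\Delta_j}.$$
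* **(d)** *If all $L_i$ are ample, then all $r_j$ are positive.*

*If $\Gamma=\mathbb Q$, the $\Delta_j$ can be taken to be rational simplices.*

As usual, the measure of $X$ is the sum of the measures of its irreducible components, counted with multiplicity. When $K$ is the completed algebraic closure of a discretely valued field, we have $\Gamma=\mathbb Q$ and recover [G10, Theorem 1.1] in full.

### Previous proofs

Gubler proved the case $b=0$ in [G07], and the general case over discretely valued fields in [G10]. The latter proof uses:

* de Jong's semistable alterations and the skeleta of the resulting models;
* Berkovich's theorem that analytic tropicalizations are polyhedral;
* Mumford models, put in transversal position over a larger field;
* a toric degree formula and a tiling theorem of McMullen.

Gubler and Stadlöder [GS] extended this method to arbitrary $K$ and to toric metrics, using polystable alterations. See [LLY, Theorem 5.4] for a recent version over arbitrary $K$. Another route to polyhedral descriptions of Monge–Ampère measures uses forms and $\delta$-forms on Berkovich spaces, together with tropical intersection theory [GK, GJR, BGK]. Lin [Li] follows it for subvarieties of toric varieties.

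### What is new

The contribution is the proof, which uses none of these tools. Its inputs are Raynaud's uniformization and the basic theory of formal metrics and Chambert-Loir measures, stated in §2. Polyhedrality of $\tau(X^{\rm an})$ is a consequence of the argument.

Locally on $\Sigma$, a canonical metric differs from a formal metric by a quadratic polynomial. We write this polynomial as a combination of squares and use the identity $t^2/2=\int_0^\infty\max(t-c,0)\,dc$ for $t\ge0$. This expresses the canonical measure through averages of integer-valued atomic measures. Algebraic dependence in the function field of $X$ confines the atoms to cells of a fixed hyperplane arrangement (§5). Continuity then forces their masses to be constant on these cells (§6).

We do not reprove the finer results of [G10, GS] describing the measure on $X^{\rm an}$ itself. The theorem does not need them.

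## 2. Standard facts

Until §7 we assume that $X$ is integral. For a metrized line bundle $\bar M$ and a continuous function $g$, let $\bar M(g)$ denote $M$ with its metric multiplied by $e^{-g}$. The symbol $dd^cg$ is an abbreviation for $c_1(\bar{\mathcal O}(g))$. We write $t^+=\max(t,0)$.

### 2.1. Formal metrics

See [BL2], [G98, §7], [GH, §§1.1–1.2] and [GM, §2].

A *domain* is a finite union of strictly affinoid domains of $X^{\rm an}$. A metric is *formal* if the bundle has frames of norm $1$ on the members of a finite strictly affinoid cover. A formal metric on the restriction of a line bundle to a domain extends to a formal metric over $X^{\rm an}$.

Suppose we are given finitely many domains, formally metrized bundles on them, and morphisms from them to generic fibres of admissible formal schemes. Then $X^{\rm an}$ has a formal model with reduced special fibre such that:

* each given domain $W$ is *formally open*, meaning that it is the preimage of an open subset $\tilde W$ of the special fibre;
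* the given morphisms extend to these formal open subsets;
* for each given metric, the sections of norm at most $1$ form a line bundle inducing the metric.

The special fibre is proper of pure dimension $d$, and the reduction map $x\mapsto\tilde x$ is surjective. Let $Z_x$ be the closure of $\tilde x$. Each irreducible component $Z$ equals $Z_x$ for a unique point $x=\xi_Z$. An open set meeting $Z_x$ contains $\tilde x$, so
$$W\text{ formally open and }x\notin W\quad\Longrightarrow\quad Z_x\cap\tilde W=\emptyset .\tag{1}$$

### 2.2. Chambert-Loir measures

See [CL], [G07, §3] and [GH, §1].

A metric is *semipositive* if it is a uniform limit of roots of formal metrics with nef reduction. A metrized bundle is *DSP* if it has the form $\bar M'\otimes\bar M''^{-1}$ with $\bar M'$ and $\bar M''$ semipositive. Formal metrics on $X$ are DSP.

For DSP bundles there is a signed Radon measure $c_1(\bar M_1)\wedge\dots\wedge c_1(\bar M_d)$ on $X^{\rm an}$. Put $\Theta=c_1(\bar M_2)\wedge\dots\wedge c_1(\bar M_d)$.

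**(M1)** The measure is symmetric, and additive in each $\bar M_i$. On semipositive metrics it is positive, and weakly continuous under uniform convergence.

**(M2)** For metrics induced by line bundles $\mathcal M_i$ on a model with reduced special fibre, it equals
$$\sum_Z(\mathcal M_1\cdots\mathcal M_d\cdot Z)\,\delta_{\xi_Z}.$$

**(M3)** If $\bar{\mathcal O}(g)$ is DSP and $s\neq0$ is a section of $M_1$, then
$$\int_{X^{\rm an}} g\,c_1(\bar M_1)\wedge\Theta=\int_{{\rm div}(s)^{\rm an}}g\,\Theta-\int_{X^{\rm an}}\log\|s\|\,dd^cg\wedge\Theta .$$
This is the induction formula for local heights ([CT]; [GH, Theorem 1] for general $K$), applied to $s$ and to the section $1$ of $\bar{\mathcal O}(g)$.

**(M4)** The restriction of the measure to an open set depends only on the metrics over that set.

Property (M4) is known [BGM, §2.4]. We include a proof to make clear that it needs no theory of forms.

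Call $h$ a *model function* if $\bar{\mathcal O}(mh)$ is formal for some $m\ge1$. Model functions form a $\mathbb Q$-vector space which contains $\Gamma$, is stable under $\max$, and is dense in $C(X^{\rm an})$ [G98, §7]. Using the truncations $(h-\varepsilon)^+-(-h-\varepsilon)^+$, we can approximate any continuous function by model functions that vanish wherever it does.

It therefore suffices to show that $\int h\,dd^cg\wedge\Theta=0$ when $h$ is a model function and $gh=0$. By (M3) with $s=1$, this integral equals $\int g\,dd^ch\wedge\Theta$. By approximation and (M1), we may now assume that all metrics, including that of $\bar{\mathcal O}(g)$, are formal. The domains $\{g=0\}$ and $\{h=0\}$ cover $X^{\rm an}$. Choose a model in which both are formally open. If $g(\xi_Z)\ne0$, then (1) shows that the model of $\bar{\mathcal O}(h)$ is trivial on $Z$. So the integral vanishes by (M2).

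### 2.3. Raynaud's uniformization

See [BL1, §§1, 4, 6], and [GS, §4] for the formulation with metrics.

There is an extension $1\to\mathbb G_m^{n}\to E\xrightarrow{q}B\to0$ of analytic groups, where $B$ is the generic fibre of a formal abelian scheme $\mathcal B$ of relative dimension $b$. Over small formal affine open subsets of $\mathcal B$, the space $E$ is a product with torus coordinates $z_1,\dots,z_n$. The functions $-\log|z_i|$ glue to a map ${\rm val}:E\to\mathbb R^n$.

The group $A^{\rm an}$ is a quotient $p:E\to A^{\rm an}$ by a discrete subgroup, which ${\rm val}$ maps isomorphically onto the lattice $\Lambda\subset\Gamma^n$. The map $\tau$ is induced by ${\rm val}$.

**(R1)** If $a$ is integral affine, then $\bar{\mathcal O}(a\circ{\rm val})$ is isometric to the pull-back of a line bundle on $\mathcal B$, with its formal metric. This line bundle is numerically trivial on the special fibre $\tilde{\mathcal B}$.

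**(R2)** For each canonically metrized $\bar L$ on $A$ there is an isometry
$$p^*\bar L\cong(q^*\bar H)(Q\circ{\rm val}).$$
Here $\bar H$ is induced by a line bundle $\mathcal H$ on $\mathcal B$, and $Q$ is a real polynomial of degree at most $2$. For $\lambda\in\Lambda$, the function $Q(u+\lambda)-Q(u)$ is integral affine. If $L$ is ample, then $\mathcal H$ is ample on $\tilde{\mathcal B}$ and the quadratic part of $Q$ is positive definite.

We regard functions on $\Sigma$ both as periodic functions on $\mathbb R^n$ and, through $\tau$, as functions on $X^{\rm an}$.

A *box* is a product $\Delta\subset\mathbb R^n$ of non-degenerate compact intervals with endpoints in $\Gamma$ which injects into $\Sigma$. Let $\Delta^\circ$ be its interior and put $X_\Delta=X^{\rm an}\cap\tau^{-1}(\Delta)$. This domain lifts isomorphically into ${\rm val}^{-1}(\Delta)$, so $q$ is defined on it.

A model is *adapted* to $\Delta$ if the domains $X_\Delta$ and $X^{\rm an}\setminus\tau^{-1}(\Delta^\circ)$ are formally open and $q|_{X_\Delta}$ extends to a morphism to $\mathcal B$. In such a model, (1) gives
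$$\tau(x)\in\Delta^\circ\quad\Longrightarrow\quad Z_x\subset\tilde X_\Delta.\tag{2}$$
For such $x$ we therefore have a morphism $\tilde q:Z_x\to\tilde{\mathcal B}$ of proper varieties.

## 3. Convexity implies semipositivity

The following lemma is known [BGJK, GS]. We give a direct proof.

**Lemma 1.** *Let $\bar L$ be ample and canonically metrized, with $Q$ as in (R2), and let $\varphi\in C(\Sigma)$. If $f=Q+\varphi$ is convex, then $\bar L(\varphi)$ is semipositive on $X$.*

*Proof.* Fix $\varepsilon>0$. The function $f$ grows quadratically. So at any point $u_0$ we can perturb a supporting affine function to obtain an affine function $a\le f$ with rational slope, constant term in $\Gamma$, and $a(u_0)>f(u_0)-\varepsilon$. Since $\Sigma$ is compact, there are finitely many such functions $a_i$ for which the periodic function
$$\varphi'(u)=\max_{i,\ \lambda\in\Lambda}\,(a_i-Q)(u+\lambda)$$
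satisfies $\varphi-\varepsilon\le\varphi'\le\varphi$. The maximum is locally finite, because $a_i-Q$ tends to $-\infty$.

It suffices to treat a power of $\bar L(\varphi')$. By (R2), we may thus assume that on each box $f$ is the maximum of finitely many integral affine functions. The metric is then formal by (R1) and (R2).

Cover $\Sigma$ by the interiors of finitely many boxes. Choose a model adapted to them on which $\bar L(\varphi)$ is given by a line bundle. Let $C=Z_x$ be an integral curve in the special fibre. Choose one of the boxes $\Delta$ with $\tau(x)\in\Delta^\circ$, and an integral affine function $a$ with $a\le f$ on $\Delta$ and $a=f$ at $\tau(x)$. Over $X_\Delta$ we have
$$\bar L(\varphi)\cong q^*\bar H\otimes\bar{\mathcal O}(a)\otimes\bar{\mathcal O}(f-a).$$

By (2), the model of each factor has a degree on $C$. The first degree is non-negative by (R2), and the second is zero by (R1). The section $1$ of the third factor has norm at most $1$, with equality at $x$. It therefore reduces to a non-zero regular section on $C$, and the third degree is non-negative. Thus the model is nef. ∎

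In particular, canonical metrics on ample line bundles are semipositive.

Fix an ample canonically metrized $\bar L_0$, with polynomial $Q_0$. Call a family of continuous functions $\varphi$ on $\Sigma$ *uniformly semiconvex* if all $mQ_0+\varphi$ are convex for a single integer $m\ge1$. Since $dd^c\varphi=c_1(\bar L_0^{m}(\varphi))-c_1(\bar L_0^m)$, Lemma 1 and (M1) give:

**(C)** Each such $\bar{\mathcal O}(\varphi)$ is DSP. Measures with factors $dd^c\varphi$ are weakly continuous under uniform convergence in uniformly semiconvex families.

It follows that these measures are $\mathbb R$-linear in $\varphi$ on the span of the semiconvex functions. This span contains all smooth functions.

## 4. The support

**Proposition 2.** *If $\bar L$ is ample and canonically metrized, then $\nu_X=\tau_*\big(c_1(\bar L|_X)^{d}\big)$ has support $\tau(X^{\rm an})$.*

The induction below is modelled on Yuan and Zhang's proof of their non-archimedean Calabi theorem [YZ].

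*Proof.* The support lies in the compact set $\tau(X^{\rm an})$. Conversely, let $\Omega\subset\Sigma$ be open with $\nu_X(\Omega)=0$. Since $X(K)$ is dense in $X^{\rm an}$, it suffices to show that $\tau(x)\notin\Omega$ for every $x\in X(K)$. We may assume that $L$ is very ample. We use induction on $d$, the case $d=0$ being clear.

Let $\varphi$ be smooth with compact support in $\Omega$, and put $\rho=dd^c\varphi\wedge c_1(\bar L)^{d-1}$. For large $m$, both functions $mQ\pm\varphi$ are convex. Lemma 1 gives
$$-m\,c_1(\bar L)^d\le\rho\le m\,c_1(\bar L)^d,$$
so $\rho$ vanishes over $\Omega$. By (M4), it also vanishes over $\Sigma\setminus{\rm supp}\,\varphi$. Hence $\rho=0$.

Choose a non-zero section $s$ of $L|_X$ vanishing at $x$. By (M3),
$$\int\varphi\,d\nu_{{\rm div}(s)}=\int\varphi\,d\nu_X+\int\log\|s\|\,d\rho=0 .$$
As $\varphi$ was arbitrary, positivity gives $\nu_Y(\Omega)=0$ for every component $Y$ of ${\rm div}(s)$. Apply the induction hypothesis to a component containing $x$. ∎

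## 5. A hyperplane arrangement

A finite set of hyperplanes partitions $\mathbb R^n$ into relatively open convex polyhedra, called its *cells*.

Fix a box $\Delta$. For $x\in X_\Delta$, let $e(x)$ be the dimension of the closure in $\tilde{\mathcal B}$ of the reduction of $q(x)$. Thus $e(x)\le b$.

**Lemma 3.** *There is a finite set of $\Gamma$-rational hyperplanes such that, for every $x\in X_\Delta$, the cell containing $\tau(x)$ has dimension at most $d-e(x)$.*

The conclusion persists if we add hyperplanes. The lemma is a uniform form of Abhyankar's inequality, and the use of polynomial relations goes back to Bieri and Groves [BG].

*Proof.* Cover $X_\Delta$ by finitely many strictly affinoid domains $V$, each mapped by $q$ into the generic fibre of a formal affine open $\mathcal V\subset\mathcal B$ that trivializes $E$. It suffices to treat one $V$. On $V$ we have the units $z_1,\dots,z_n$. We also have functions $t_1,\dots,t_l$, pulled back from lifts of generators of the coordinate ring of $\tilde{\mathcal V}$. The number $e(x)$ is the transcendence degree of the residues $\widetilde{t_j(x)}$ over the residue field of $K$.

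By the Gerritzen–Grauert theorem, we may assume that $V$ is a rational subdomain of a standard affinoid chart of a projective embedding of $X$. Rational functions on $X$ without poles on $V$ are then dense in $\mathcal O(V)$. Small perturbations change neither $|z_i(x)|$ nor $\widetilde{t_j(x)}$. So we may assume that all $z_i$ and $t_j$ lie in the function field $K(X)$, which has transcendence degree $d$.

For each pair of index sets $I,J$ with $|I|+|J|>d$, fix a non-zero polynomial relation
$$\sum_{\alpha\in\mathbb N^I}F_\alpha(t_J)\,z^\alpha=0 .$$
Let $\|F_\alpha\|$ be the Gauss norm. Take all the hyperplanes
$$(\alpha-\beta)\cdot u=\log\|F_\alpha\|-\log\|F_\beta\|\qquad(\alpha\ne\beta,\ F_\alpha F_\beta\neq0).$$

Let $x\in V$, and suppose that the cell $\sigma$ containing $u=\tau(x)$ satisfies $\dim\sigma+e(x)>d$. Choose $I$ of size $\dim\sigma$ such that $\sigma$ projects onto an open subset of $\mathbb R^I$. Choose $J$ of size $e(x)$ such that the residues $\widetilde{t_j(x)}$, $j\in J$, are algebraically independent.

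The terms of the corresponding relation have absolute values $\|F_\alpha\|e^{-\alpha\cdot u}$ at $x$. Their sum is zero, so two non-zero terms have the same absolute value. Hence $u$ lies on a hyperplane of the arrangement whose equation involves only the coordinates in $I$. This hyperplane contains the whole cell $\sigma$, contradicting the choice of $I$. ∎

## 6. Slicing

**Proposition 4.** *Let $\Delta$ be a box. Take an arrangement as in Lemma 3 that includes the walls of $\Delta$. For all canonically metrized $\bar L_1,\dots,\bar L_d$, the restriction of*
$$\tau_*\big(c_1(\bar L_1|_X)\wedge\dots\wedge c_1(\bar L_d|_X)\big)$$
*to $\Delta^\circ$ is a linear combination of the Lebesgue measures $\delta_\sigma$ of the cells $\sigma\subset\Delta^\circ$ with $d-b\le\dim\sigma\le d$.*

*Proof.* **Step 1: reduction to squares.** Choose a smooth function $\chi\ge0$ which equals $1$ on $\Delta$ and is supported in the interior of a larger box. For a function $f$ on $\mathbb R^n$, we regard $\chi f$ as a function on $\Sigma$.

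Let $\bar H_i$ and $Q_i$ correspond to $\bar L_i$ as in (R2). Write
$$c_1(\bar L_i)=\eta_i+dd^c(\chi Q_i),\qquad \eta_i=c_1\big(\bar L_i(-\chi Q_i)\big).$$
Over $X_\Delta$, the bundle $\bar L_i(-\chi Q_i)$ is isometric to $q^*\bar H_i$.

The integral affine functions that are positive on ${\rm supp}\,\chi$ are closed under addition and span all affine functions. By polarization, their squares span the polynomials of degree at most $2$. By multilinearity and symmetry, it therefore suffices to treat
$$\rho=\tau_*\Big(\bigwedge_{i=1}^k dd^c\big(\chi a_i^2/2\big)\wedge\eta_{k+1}\wedge\dots\wedge\eta_d\Big),\qquad0\le k\le d,$$
where the $a_i$ are integral affine and $0<a_i<R$ on ${\rm supp}\,\chi$ for some $R$.

Put $a=(a_1,\dots,a_k):\mathbb R^n\to\mathbb R^k$. Let $P$ be the union of the cells in $\Delta^\circ$ of dimension at most $k$. It is closed in $\Delta^\circ$, and each of its $k$-dimensional cells is open in $P$.

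**Step 2: the slices.** For $c\in[0,R]^k$, put
$$S_c=\tau_*\Big(\bigwedge_{i=1}^k dd^c\big(\chi\,(a_i-c_i)^+\big)\wedge\eta_{k+1}\wedge\dots\wedge\eta_d\Big).$$

The functions $f=(a_i-c_i)^+$ are convex, and their values and slopes are uniformly bounded on ${\rm supp}\,\chi$. By the Leibniz rule, the distributional Hessians of the functions $\chi f$ have a common lower bound. So these functions are uniformly semiconvex, and $S_c$ is weakly continuous in $c$ by (C).

We have
$$\chi a_i^2/2=\int_0^R\chi\,(a_i-c_i)^+\,dc_i .$$
The Riemann sums of this integral converge uniformly and are uniformly semiconvex. Multilinearity and (C) give
$$\rho=\int_{[0,R]^k}S_c\,dc.\tag{3}$$
For $k=0$ there is a single slice, equal to $\rho$.

**Step 3: locating the atoms.** Suppose first that $c\in\Gamma^k$. Then all metrics defining $S_c$ are formal over $X_\Delta$. Extend them from $X_\Delta$ to formal metrics over $X^{\rm an}$. By (M4), this does not change $S_c$ on $\Delta^\circ$.

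Choose a model adapted to $\Delta$ on which these metrics are induced by line bundles $\mathcal M_i$. We also require the domains $X_\Delta\cap\{a_i\le c_i\}$ and $X_\Delta\cap\{a_i\ge c_i\}$ to be formally open. By (M2),
$$S_c|_{\Delta^\circ}=\sum_{\tau(\xi_Z)\in\Delta^\circ}(\mathcal M_1\cdots\mathcal M_d\cdot Z)\,\delta_{\tau(\xi_Z)} .$$
In particular, **the masses are integers**.

Consider a non-zero term, and put $u=\tau(\xi_Z)$. By (2), we have $Z\subset\tilde X_\Delta$.

* Suppose $a_i(u)\ne c_i$. By (1), $Z$ lies in the reduction of one of the two domains above. There $(a_i-c_i)^+$ is integral affine, so $\mathcal M_i$ is numerically trivial on $Z$ by (R1). This would make the term zero. Hence $a(u)=c$.
* On $Z$, the bundles $\mathcal M_{k+1},\dots,\mathcal M_d$ are pulled back from $\tilde q(Z)$, which has dimension $e(\xi_Z)$. The projection formula gives $d-k\le e(\xi_Z)\le b$. Hence $k\ge d-b$, and $u\in P$ by Lemma 3.

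We have shown, for $c\in\Gamma^k$, that $S_c|_{\Delta^\circ}=0$ if $k<d-b$, and that
$${\rm supp}\,(S_c|_{\Delta^\circ})\subset P\cap a^{-1}(c).\tag{4}$$

Both statements extend to all $c$ by continuity and the density of $\Gamma$. For (4), note that a compact subset of $\Delta^\circ$ disjoint from $P\cap a^{-1}(c)$ is also disjoint from $P\cap a^{-1}(c')$ for $c'$ near $c$. We may now assume $k\ge d-b$.

**Step 4: the masses are constant.** Call a cell $\sigma\subset P$ *good* if $\dim\sigma=k$ and $a$ is injective on $\sigma$. For $u$ in a good cell $\sigma$, put
$$w(u)=S_{a(u)}(\{u\}).$$

Given $u_0\in\sigma$, choose $\psi\in C_c(\Delta^\circ)$ equal to $1$ near $u_0$, with $P\cap{\rm supp}\,\psi\subset\sigma$. By (4), we have $w(u)=\int\psi\,dS_{a(u)}$ for $u\in\sigma$ near $u_0$. So $w$ is continuous on $\sigma$. By Step 3, it takes integer values on the dense subset $\sigma\cap a^{-1}(\Gamma^k)$. Since $\sigma$ is connected, $w$ is a constant $w_\sigma$.

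**Step 5: integration.** The map $a$ sends the cells of $P$ that are not good to a null set in $\mathbb R^k$. For every $c$ outside this null set, (4) and Step 4 give
$$S_c|_{\Delta^\circ}=\sum_{\sigma\text{ good}}w_\sigma\sum_{u\in\sigma\cap a^{-1}(c)}\delta_u .$$
Insert this in (3) and substitute $c=a(u)$ on each good cell. We obtain
$$\rho|_{\Delta^\circ}=\sum_{\sigma\text{ good}}w_\sigma\,J_\sigma\,\delta_\sigma ,$$
where the constant $J_\sigma$ is the absolute value of the Jacobian of the affine map $a|_\sigma$. ∎

## 7. Proof of the theorem

Let $X$ now be any closed subscheme of pure dimension $d$. Cover $\Sigma$ by the interiors $U_1,\dots,U_s$ of finitely many boxes. For the $i$-th box, choose an arrangement satisfying Lemma 3 for every component of $X$. Add the walls of the finitely many $\Lambda$-translates of our boxes that meet the $i$-th box.

Then $U_i\setminus\bigcup_{j<i}U_j$ is a union of cells of the $i$-th arrangement. This partitions $\Sigma$ into finitely many cells $\sigma$, whose closures are $\Gamma$-rational polytopes in $\Sigma$. The partition does not depend on any line bundle.

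Let $\nu$ be the measure in (c). Proposition 4, applied to each component of $X$, gives
$$\nu=\sum_\sigma r_\sigma\delta_\sigma,\qquad r_\sigma=0\ \text{ unless }\ d-b\le\dim\sigma\le d .\tag{5}$$

Let $\nu_0$ be the measure obtained when every $\bar L_i$ equals the fixed ample bundle $\bar L_0$. Define $\Delta_1,\dots,\Delta_N$ to be the closures of the cells with $\nu_0(\sigma)>0$. Then (a) follows from (5). The union of the $\Delta_j$ is the support of $\nu_0$, so (b) follows from Proposition 2, applied to each component.

Suppose all $L_i$ are ample. For large $m$, the bundles $L_i^{m}\otimes L_0^{-1}$ and $L_0^{m}\otimes L_i^{-1}$ are ample, so their canonical metrics are semipositive. By (M1),
$$m^{-d}\nu_0\le\nu\le m^d\nu_0 .$$
Thus $r_\sigma$ is positive on the chosen cells and zero on all others. Since $\delta_\sigma=\delta_{\bar\sigma}$, this proves (c) and (d) for ample bundles. Every line bundle is a difference of ample ones, so (c) follows in general by multilinearity.

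Finally, suppose $\Gamma=\mathbb Q$. Triangulate each $\Delta_j$ using its vertices, and replace it by the resulting rational simplices of dimension $\dim\Delta_j$. This preserves (a)–(d). ∎

## References

[BG] R. Bieri, J. Groves, *The geometry of the set of characters induced by valuations*, J. reine angew. Math. 347 (1984).

[BGJK] J. I. Burgos Gil, W. Gubler, P. Jell, K. Künnemann, *Pluripotential theory for tropical toric varieties and non-archimedean Monge–Ampère equations*, arXiv:2102.07392.

[BGK] J. I. Burgos Gil, W. Gubler, K. Künnemann, *A tropical formula for non-Archimedean local heights*, arXiv:2512.07431.

[BGM] S. Boucksom, W. Gubler, F. Martin, *Non-Archimedean volumes of metrized nef line bundles*, arXiv:2011.06986.

[BL1] S. Bosch, W. Lütkebohmert, *Degenerating abelian varieties*, Topology 30 (1991).

[BL2] S. Bosch, W. Lütkebohmert, *Formal and rigid geometry I. Rigid spaces*, Math. Ann. 295 (1993).

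[CL] A. Chambert-Loir, *Mesures et équidistribution sur les espaces de Berkovich*, J. reine angew. Math. 595 (2006).

[CT] A. Chambert-Loir, A. Thuillier, *Mesures de Mahler et équidistribution logarithmique*, Ann. Inst. Fourier 59 (2009).

[G98] W. Gubler, *Local heights of subvarieties over non-archimedean fields*, J. reine angew. Math. 498 (1998).

[G07] W. Gubler, *Tropical varieties for non-archimedean analytic spaces*, Invent. Math. 169 (2007).

[G10] W. Gubler, *Non-archimedean canonical measures on abelian varieties*, Compos. Math. 146 (2010); arXiv:0801.4503.

[GH] W. Gubler, J. Hertel, *Local heights of toric varieties over non-archimedean fields*, arXiv:1512.06574.

[GJR] W. Gubler, P. Jell, J. Rabinoff, *Forms on Berkovich spaces based on harmonic tropicalizations*, arXiv:2111.05741.

[GK] W. Gubler, K. Künnemann, *A tropical approach to non-archimedean Arakelov theory*, arXiv:1406.7637.

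[GM] W. Gubler, F. Martin, *On Zhang's semipositive metrics*, Doc. Math. 24 (2019).

[GS] W. Gubler, S. Stadlöder, *Monge–Ampère measures for toric metrics on abelian varieties*, arXiv:2204.12179.

[Li] C. Lin, *Non-archimedean Monge–Ampère measures for toric metrics on subvarieties of toric varieties*, arXiv:2609.12969.

[LLY] A. Lin, F. Lu, J. W. Yap, *Uniform height gaps in arbitrary characteristics*, arXiv:2610.11905.

[YZ] X. Yuan, S.-W. Zhang, *The arithmetic Hodge index theorem for adelic line bundles*, Math. Ann. 367 (2017).
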